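# Conditions for cut times of positive dimension for symmetric Lévy processes and the structure of non-intersecting paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cut time of a path is a time at which its past and its future are disjoint. For a symmetric Lévy process in $\mathbb R^d$ with transition densities and characteristic exponent $\psi$, we prove that the cut times have positive Hausdorff dimension with positive probability if and only if
$$\liminf_{t\downarrow0}\ \frac{1}{\log(1/t)}\,\log\int_{\mathbb R^d}\frac{d\xi}{(1+t\psi(\xi))^2}\ >\ \frac12 .$$
No scaling, moment or unimodality condition is imposed. The criterion holds whenever $d\ge2$. It also holds for every symmetric stable process on the line other than Brownian motion, although these processes have no points of increase.

## 1. Notation and Background

For linear Brownian motion a cut time is a point of increase or decrease, and Dvoretzky, Erdős and Kakutani [6] proved that there are none. Burdzy [3] proved that planar Brownian motion has cut times. Lawler [11] expressed their dimension through the intersection exponent, and this dimension is positive by [4].

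For Lévy processes on the line, the corresponding work concerns points of increase. Bertoin [1] showed that a strictly stable process has them exactly when $P(X_1>0)>1/2$. General criteria are due to Doney [5] and Fourati [8], and Peres [13] established nonincrease for all symmetric random walks. These results do not decide whether a symmetric process with jumps has cut times, because a discontinuous path can avoid its past without staying on one side of it. Apart from the cut times produced by a single large jump, the question has to our knowledge been open even for symmetric stable processes of index $1\le\alpha<2$.

Section 2 states the answer. Section 3 states the structural results behind it and ends with three technical lemmas. Section 4 contains the proofs and some examples. The rest of this section fixes notation and records the known facts that we use.

Throughout, $X$ is a symmetric Lévy process in $\mathbb R^d$ with $Ee^{i\xi\cdot X_t}=e^{-t\psi(\xi)}$, and **$X_t$ has a density $p_t$ for every $t>0$**. We index $X$ by $t\in\mathbb R$, with $X_0=0$, and $X'$ is an independent copy. The closure of $\{X_s:a\le s\le b\}$ is written $X[a,b]$, and $\mathcal F_t:=\sigma(X_s:|s|\le t)$. A number is *dyadic* if it is an integer power of 2. Constants $c,C$ are positive and absolute unless a dependence is stated.

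The *cut times* of a compact interval $I$ form the closed set
$$\mathcal C(I):=\{t\in I:\ X_s\ne X_u\ \text{whenever } s,u\in I \text{ and } s<t<u\}.$$
We write $\mathcal C:=\mathcal C([0,1])$, and $\dim$ denotes Hausdorff dimension. With $\bar d\xi:=(2\pi)^{-d}d\xi$, define
$$J(t):=\int\frac{\bar d\xi}{(1+t\psi(\xi))^2},\qquad \iota:=\liminf_{t\downarrow0}\frac{\log J(t)}{\log(1/t)} .$$
For $\lambda\ge1$,
$$J(\lambda t)\le J(t)\le\lambda^2J(\lambda t),\qquad \|p_t\|_\infty\le\int e^{-t\psi}\,\bar d\xi\le 2J(t).\tag{1}$$
Thus $J$ is finite everywhere or nowhere, and $\iota=\infty$ in the second case. The function $\sqrt\psi$ is subadditive, so $\psi(\xi)=O(|\xi|^2)$ at infinity and $\iota\ge d/2$.

Let $Z$ be the first coordinate of $X$, with Gaussian variance $\sigma^2$ and Lévy measure $\Pi$. Its Pruitt function is
$$h(r):=\sigma^2r^{-2}+\int(1\wedge z^2r^{-2})\,\Pi(dz).$$
This function decreases continuously and strictly from $\infty$ to $0$, and $h(\lambda r)\ge\lambda^{-2}h(r)$ for $\lambda\ge1$. Removing the jumps larger than $r$ and applying Doob's inequality gives
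$$E\Big[1\wedge r^{-2}\sup_{0\le s\le t}Z_s^2\Big]\le4t\,h(r).\tag{2}$$
For every symmetric real Lévy process which is not compound Poisson,
$$c\big(1\wedge(th(r))^{-1/2}\big)\le P\Big(\inf_{0\le s\le t}Z_s\ge-r\Big)\le C(th(r))^{-1/2},\qquad r,t>0,\tag{3}$$
with absolute constants. This is [2, Propositions 2.4 and 2.6], which rest on [10].

Define $\rho(t)$ by $h(\rho(t))=A/t$. By (3) and Lévy's inequality, we can fix an absolute $A\ge1$ such that
$$P(Z_t>\rho(2t))\ge\tfrac14 .\tag{4}$$
Note that $\rho(\lambda t)\le\sqrt\lambda\,\rho(t)$ for $\lambda\le1$. Harris's inequality, applied to the increments over finer and finer grids, combines (3) and (4) into
$$P\Big(\inf_{0\le s\le v}Z_s\ge-r,\ Z_v\ge\rho(T)\Big)\ge c\big(1\wedge(Th(r))^{-1/2}\big),\qquad v\le T\le2v.\tag{5}$$

Finally, Ruzsa [14] proved that every non-empty compact $B\subset\mathbb R$ satisfies
$$|B+B|\ge\min\{3|B|,\ |B|+\operatorname{diam}B\},\tag{6}$$
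where $|\cdot|$ is Lebesgue measure.

## 2. Conditions for Cut Times

The smallest possible value of $\iota$ is $1/2$, which is its value for linear Brownian motion. Our main theorem says that this value is the only obstruction.

**Theorem 1.** *The following are equivalent:*

1. *$\iota>1/2$;*
2. *$P(\dim\mathcal C>0)>0$;*
3. *almost surely, every non-degenerate interval contains an interval $I$ with $\dim\mathcal C(I)>0$.*

*If $\iota=1/2$, then almost surely $\dim\mathcal C(I)=0$ for all $I$.*

Both directions hold uniformly in the process.

**Theorem 2.**

1. *For each $\gamma>0$ there is $D>0$, depending only on $\gamma$, with the following property. If $\iota>\frac12+\gamma$, then $P(\dim\mathcal C\ge D)>0$, and almost surely every non-degenerate interval contains an $I$ with $\dim\mathcal C(I)\ge D$.*
2. *For each $D>0$ there is $\gamma>0$, depending only on $D$, such that if $\iota<\frac12+\gamma$, then almost surely $\dim\mathcal C(I)\le D$ for all $I$.*

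Let $\beta:=\limsup_{|\xi|\to\infty}\log\psi(\xi)/\log|\xi|$ be the Blumenthal–Getoor index.

**Corollary 3.**

1. *The statements of Theorem 1 hold if $d\ge2$, and if $d=1$ and $\beta<2$.*
2. *They hold for the symmetric $\alpha$-stable process on the line if and only if $\alpha<2$. The essential supremum of $\dim\mathcal C$ tends to $0$ as $\alpha\uparrow2$.*
3. *They fail if $d=1$ and $\log\psi(\xi)/\log|\xi|\to2$ as $|\xi|\to\infty$. In particular, they fail if $d=1$ and there is a Gaussian component.*

**Remark 4.**

1. Statement (1) of the corollary extends the theorem of Burdzy [3], and the positivity of the dimension [4, 11], from Brownian motion to every symmetric Lévy process with densities in dimension $d\ge2$. The proof does not use those results.
2. The cut times in statement (2) are not points of increase or decrease, by [1]. For $1<\alpha<2$ they occur even though the process hits every point.
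3. The finiteness of $J$ is the familiar test for intersections; see [7, 9]. When $J=\infty$ there are no double points. That case is known, and we include a short proof.
4. The index $\beta$ does not decide the question, and "dimension zero" cannot be replaced by "no interior cut times"; see Section 4.1. We do not compute the dimension when it is positive. Nor do we decide whether $\mathcal C$ is countable when $\iota=1/2$.

## 3. Structure of non-intersecting paths, and relationship with cut times

In this section $J<\infty$.

By (3), keeping the future above a hyperplane and the past below it, from time scale $t$ to time scale $T$, has probability of order $t/T$. This is exactly critical, since an interval of length $T$ contains $T/t$ intervals of length $t$. When $\iota>1/2$, we find a positive proportion of scales at which the future can cross the hyperplane and return without meeting the past. Each such scale adds a further multiple of $t/T$, and enough of them make the count supercritical.

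To make a crossing possible, we must control the size of the path already built. Let $G_T$ be the continuous function with Fourier transform $(1+T\psi)^{-2}/J(T)$, so that $G_T(0)=1$. For a non-empty compact $Q\subset\mathbb R^d$, let $\operatorname{wd}(Q)$ be its width in the first coordinate, and put
$$\phi_T(Q):=\int P\big(z+X[0,T]\text{ meets }Q\big)\,dz,$$
$$\omega_T(Q)^2:=J(T)\int E\sup_{0\le s\le T}\ \sup_{x,x'\in Q}\big|G_T(z+X_s-x)-G_T(z+X_s-x')\big|^2dz,$$
$$S_T(Q):=\omega_T(Q)+1\wedge\frac{\operatorname{wd}(Q)}{\rho(T)} .$$
These are deterministic, monotone, translation invariant functions of $Q$. By Minkowski's inequality, $S_T(Q\cup Q')\le S_T(Q)+S_T(Q')$ whenever $Q$ meets $Q'$.

Fix a dyadic resolution $\delta$. No constant below depends on it. Set $Q^+_\delta:=X[0,\delta]$, and $Q_u^+:=X[u/2,u]$ for dyadic $u>\delta$. Define $Q_u^-$ in the same way from negative times, and let
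$$a_u^\pm:=\sum_{T\ge u,\ T\text{ dyadic}}(T/u)^{7/8}S_T(Q_u^\pm)^2 .$$
The path is *$T$-tame up to $t$* if $a_u^\pm\le\Lambda(T/u)^{3/4}$ for all dyadic $u\in[\delta,t]$. The absolute constant $\Lambda$ is fixed in Proposition 5.

For real $t\ge\delta$, define the barriers
$$b_t^+:=\max\{0,\max Z[-t,-\delta]\},\qquad b_t^-:=\min\{0,\min Z[\delta,t]\}.$$
The path is *separated at $t$ with margin $r$* if
$$X[\delta,t]\cap X[-t,-\delta]=\emptyset,\qquad Z_t>b_t^++r,\qquad Z_{-t}<b_t^--r .$$
If no margin is named, it is $\rho(t)$. For dyadic $t\ge\delta$, let $N_t\in\mathcal F_t$ be the event that the path is separated at $t$ and $t$-tame up to $t$.

**Proposition 5.** *There are absolute constants $\Lambda$ and $c_0$ such that $P(N_\delta)\ge1/32$ and the following holds for dyadic $\delta\le t<T$. On the event that the path is separated at $t$ and $T$-tame up to $t$,*
$$P\big(N_T,\ Z>0\text{ on }[t,T]\ \big|\ \mathcal F_t\big)\ge c_0\,t/T .$$

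Let $K_1\ge2$ be dyadic and $c_1>0$. A dyadic $\tau$ is a *$(K_1,c_1)$-crossing scale* if, for every dyadic $\delta\le\tau$,
$$P\big(\text{separated at }K_1\tau,\ Z_s<0\text{ for some }s\in[\tau,K_1\tau]\ \big|\ \mathcal F_\tau\big)\ge c_1\quad\text{on }N_\tau .$$
Such scales appear wherever $J$ decays distinctly faster than it does for linear Brownian motion.

**Proposition 6.** *There is an absolute $\eta>0$ with the following property. For each dyadic $K\ge2$ there are $c_1>0$ and a dyadic $\varepsilon\le1$, depending only on $K$, such that if $t$ is dyadic and*
$$J(Kt)\le\eta K^{-1/2}J(t),\tag{7}$$
*then $t$ or $\varepsilon t$ is an $(8K,c_1)$-crossing scale.*

**Proposition 7.** *Given $K_1,c_1$, there are $c_2>0$ and a dyadic $K_2$, depending only on them, such that the following holds. Let $\delta\le t<T$ be dyadic. Suppose that $[2t,T/K_2]$ contains $q\ge0$ of the $(K_1,c_1)$-crossing scales, any two of which differ by a factor of at least $K_1$. Then*
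$$P(N_T\mid\mathcal F_t)\ge c_0\max\{1,c_2q\}\,t/T\quad\text{on }N_t .$$

These propositions give the lower bound on the dimension.

**Theorem 8.** *For $\gamma,a\in(0,1]$ there are $D(\gamma)>0$ and $c(\gamma,a)>0$ with the following property. If $J(t)\ge aJ(1)t^{-1/2-\gamma}$ for all dyadic $t\le1$, then $P(\dim\mathcal C\ge D(\gamma))\ge c(\gamma,a)$.*

For the converse, let $d=1$ and $H(t):=\sqrt t\,J(t)$. Since $\psi(2\xi)\le4\psi(\xi)$,
$$J(t/4)=2\int\big(1+t\psi(2\xi)/4\big)^{-2}\bar d\xi\ \ge\ 2J(t).\tag{8}$$
Thus $H(t/4)\ge H(t)$. Call $T$ an *$N$-flat* scale if $H(4^{-N}T)\le(1+1/N)H(4^NT)$. At such scales the process is close to Brownian motion, in a sense strong enough to detect intersections.

**Proposition 9.** *Let $X^n$ be real processes satisfying our assumptions, with exponents $\psi_n$. Suppose that $J_n(1)=1$ and that the scale $1$ is $n$-flat for $X^n$. Then $\psi_n(\xi)\to\xi^2/16$ locally uniformly, and $(1+\psi_n)^{-2}$ converges in $L^1(\mathbb R)$.*

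Still with $d=1$, put $g(z):=1/h(|z|)$ and $g(0):=0$. For $\theta\in(0,1)$, define the weight $w_t(z):=1+(g(z)/t)^\theta$. Let $\Gamma(z,v)$ be the event that $z+X_s\ne X'_u$ for all continuity times $s,u\in[0,v]$ of the respective paths.

**Proposition 10.** *There is $C_\theta\ge1$, depending only on $\theta$, with the following property. Let $M\ge2$, $t=T/M$, $v=T-t$, $z\in\mathbb R$ and $z'=z+X_v-X'_v$.*

1. *For every $T$, we have $Ew_T(z')\le C_\theta w_t(z)$.*
2. *There is $N=N(\theta,M)$ such that, if $T$ is $N$-flat, then $E[w_T(z');\Gamma(z,v)]\le C_\theta M^{-\theta}w_t(z)$.*

### 3.1 Technical results on the size of a path

The first lemma is a two-parameter maximal inequality. Its proof uses the forward–backward martingale decomposition of Lyons and Zheng [12]. It does not require $J<\infty$.

**Lemma 11.** *Let $f$ be real and continuous, with a bounded and integrable Fourier transform $\hat f$. With suprema over $s\in[0,T]$ and $v\in[0,u]$,*
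$$\int E\sup_sf(z+X_s)^2dz\le C\int|\hat f|^2(1+T\psi)\,\bar d\xi,\tag{9}$$
$$\int E\sup_{s,v}\big|f(z+X_s+X'_v)-f(z+X_s)\big|^2dz\le C\int|\hat f|^2\,u\psi\,(1+T\psi)\,\bar d\xi .\tag{10}$$

**Lemma 12.**

1. *$\phi_T(Q)\le C(1+\omega_T(Q)^2)/J(T)$.*
2. *$E\,S_T(X[0,u])^2\le Cu/T$. Consequently $Ea_u^\pm\le C$.*

**Lemma 13.** *There is an absolute dyadic $L\ge1$ such that, on $N_t$,*
$$\sup_{|s|\le t}|Z_s|\le\rho(Lt)\qquad\text{and}\qquad\phi_t(X[-t,0])\le L/J(t).$$

## 4. Proofs and Examples

The proofs appear in their order of logical dependence.

**Proof of Lemma 11.** Truncating $\hat f$ to large balls gives uniform approximations of $f$. By Fatou's lemma we may therefore assume that $\hat f$ has compact support. Let $\mathcal Lf$ have Fourier transform $-\psi\hat f$, and define
$$M_vf(z):=f(z+X'_v)-f(z)-\int_0^v\mathcal Lf(z+X'_w)\,dw .$$
For each $z$ this is a martingale. As a function of $z$ it has Fourier transform $\hat f(\xi)m_v(\xi)$, where
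$$m_v(\xi)=e^{i\xi\cdot X'_v}-1+\psi(\xi)\int_0^ve^{i\xi\cdot X'_w}dw,\qquad E|m_v(\xi)|^2=2v\psi(\xi).$$
By symmetry, $(X'_{(u-w)-}-X'_u)_{0\le w\le u}$ has the law of $X'$ on $[0,u]$. Define $M^*$ from this reversed path as $M$ was defined from $X'$. Substitution gives, almost surely for each fixed $v\le u$,
$$2\big(f(z+X'_v)-f(z)\big)=M_vf(z)-M^*_uf(z+X'_u)+M^*_{u-v}f(z+X'_u).$$

For a compact $Q$, let $\|k\|_Q^2:=\int\sup_{x\in Q}k(z+x)^2dz$. This norm is translation invariant, and $\sup_{x\in Q}|M_vf(z+x)|$ is a submartingale. Doob's inequality, applied to each of the three terms, yields
$$E\Big\|\sup_{v\le u}|f(\cdot+X'_v)-f|\Big\|_Q^2\le9\,E\|M_uf\|_Q^2 .\tag{11}$$
For $Q=\{0\}$ the right side equals $18u\int|\hat f|^2\psi\,\bar d\xi$, and (9) follows. Now take $Q=X[0,T]$ in (11) and average over $X$. Conditionally on $X'$, apply (9) to the function $M_uf$. This gives (10). ∎

**Proof of Lemma 12.** (1) Fix $x_0\in Q$. If $z+X[0,T]$ meets $Q$, then $G_T(0)=1$ gives
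$$1\le\sup_{0\le s\le T}|G_T(z+X_s-x_0)|+\sup_{0\le s\le T}\sup_{x,x'\in Q}|G_T(z+X_s-x)-G_T(z+X_s-x')| .$$
Square, take expectations and integrate in $z$. By (9), the first term contributes at most $C/J(T)$.

(2) By (10),
$$E\,\omega_T(X[0,u])^2\le\frac C{J(T)}\int\frac{u\psi}{(1+T\psi)^3}\,\bar d\xi\le\frac{Cu}T .$$
The width term satisfies the same bound by (2). Summing a geometric series gives $Ea_u^\pm\le C$. ∎

**Proof of Proposition 5.** The path is separated at $\delta$ if $Z_\delta>\rho(\delta)$ and $Z_{-\delta}<-\rho(\delta)$. By (4) and Lemma 12, $P(N_\delta)\ge\frac1{16}-C/\Lambda$. This is at least $1/32$ for large $\Lambda$.

Suppose that the path is separated at $t$ with some margin $r$, and let $T\ge2t$. The *straight move* from $t$ to $T$ is the event $E^+\cap E^-$, where
$$E^+:=\{Z_s-Z_t\ge-r\text{ for }s\in[t,T],\ \ Z_T-Z_t\ge\rho(T)\}$$
and $E^-$ is the same event for $s\mapsto-Z_{-s}$. During a straight move, the new part of the future stays above $b_t^+\ge0$ and the new part of the past stays below $b_t^-\le0$. No intersection is created and the barriers do not change. Hence the path is separated at $T$, and $Z>0$ on $[t,T]$. The events $E^\pm$ are independent of each other and of $\mathcal F_t$, and (5) gives
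$$P(E^\pm)\ge c\big(1\wedge(Th(r))^{-1/2}\big).\tag{12}$$

Take $r=\rho(t)$, so that $P(E^\pm)\ge c\sqrt{t/T}$. For dyadic $u\in[2t,T]$, the variable $a_u^+$ is independent of the increments on $[t,u/2]$. By (3), those increments stay above $-r$ with probability at most $C\sqrt{t/u}$; for $u=2t$ this bound is trivial. Markov's inequality now gives
$$P\big(E^+,\ a_u^+>\Lambda(T/u)^{3/4}\text{ for some such }u\big)\le\frac C\Lambda\sum_u\sqrt{\frac tu}\Big(\frac uT\Big)^{3/4}\le\frac C\Lambda\sqrt{\frac tT}.$$
Fix $\Lambda$ so large that this is at most $P(E^+)/2$. The same estimate holds for the past, and independence completes the proof. ∎

**Proof of Lemma 13.** On $N_t$, for dyadic $\delta\le u\le t\le T$,
$$S_T(Q_u^\pm)^2\le(u/T)^{7/8}a_u^\pm\le\Lambda(t/T)^{7/8}(u/t)^{1/8}.$$
Consecutive pieces intersect. So $S_T(X[0,t])$ and $S_T(X[-t,0])$ are at most $C(t/T)^{7/16}$. With $T=t$, Lemma 12(1) gives the bound on $\phi_t$. With $T=Lt$ and $L$ large, both quantities are less than 1, which bounds the widths by $\rho(Lt)$. ∎

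**Proof of Proposition 6.** We distinguish two cases using a number $\varepsilon_0=\varepsilon_0(K)\in(0,1)$, which is chosen in the second case. In each case we produce a negative value of $Z$, followed by separation with a reduced margin. A straight move then restores the full margin at the required time. By (12), its probability is bounded below in terms of $K$.

*Case 1: $t\,\Pi(|z|>\varepsilon_0\rho(t))>\varepsilon_0$.* Here the future jumps over the past and back.

Let $L'\ge L$ be a large absolute constant. Choose a dyadic $\varepsilon$ with $5\sqrt{L'\varepsilon}\le\varepsilon_0$. Put $\tau=\varepsilon t$, $r=\rho(\tau)$ and $R=\rho(L'\tau)$, so that $5R\le\varepsilon_0\rho(t)$. Call a jump of $Z$ *large* if its modulus exceeds $5R$. The rate $\lambda$ of large jumps satisfies $\varepsilon\varepsilon_0\le\tau\lambda\le A/L'$.

Let $\tilde Z$ be $Z$ with its large jumps removed. Its Pruitt function is at most $h$. By (3) and (2),
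$$P(-r/2\le\tilde Z_s\le R\text{ for }0\le s\le\tau)\ge c-4A/L'\ge c/2,$$
where the last inequality fixes $L'$. Consider the following event, in which the past is read backwards in time.

- On $[\tau,2\tau]$, the increments of $\tilde Z$ from time $\tau$ stay in $[-r/2,R]$. There are exactly two large jumps, first $-j_1<0$ and then $j_2>0$.
- From $-\tau$ to $-2\tau$, the increments of $\tilde Z$ from time $-\tau$ stay in $[-R,r/2]$. There is exactly one large jump, $-j_3<0$.
- The sizes satisfy $j_1\le\min\{j_2,j_3\}$.

The jump sizes are independent and identically distributed. So this event has probability at least $c(\varepsilon\varepsilon_0)^3$, and it is independent of $\mathcal F_\tau$.

Suppose that it occurs together with $N_\tau$, and write $b^\pm=b^\pm_\tau$. By Lemma 13, $|Z|\le R$ on $[-\tau,\tau]$. The first coordinates of the various pieces lie in the following sets.

| Piece | First coordinate |
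|---|---|
| old future | $[b^-,R]$ |
| new future, between its two large jumps | $(r/2-j_1,\,-3R)$ |
| rest of the new future | $(b^++r/2,\,\infty)$ |
| old past | $[-R,b^+]$ |
| new past, before its large jump | $[-2R,\,b^--r/2)$ |
| new past, after its large jump | $(-\infty,\,b^--r/2-j_1)$ |

The old pieces are disjoint by assumption. Every other pair consisting of a future piece and a past piece is at positive distance. Moreover, $b^+_{2\tau}=b^+$ and $b^-_{2\tau}\ge\min\{b^-,-j_1\}$. So the path is separated at $2\tau$ with margin $r/2$, and $Z$ has taken a negative value. Hence $\tau$ is a crossing scale.

*Case 2: $t\,\Pi(|z|>\varepsilon_0\rho(t))\le\varepsilon_0$.* Here $Z$ is nearly Brownian. We show that (7) leaves room for the future to enter the negative half-space without hitting the past.

Put $r=\rho(t)$ and $\ell=2\sqrt L$. We have $t\,h(\ell r)\le A/\ell^2+\varepsilon_0\le A/L$ for small $\varepsilon_0$, so $\rho(Lt)\le\ell r$. Work on $N_t$ and write $b=b_t^+$. By Lemma 13, $(b/r,Z_t/r)$ lies in the compact set $\{(y,x):0\le y\le x-1,\ x\le\ell\}$. Define
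$$E_1:=\Big\{\inf_{[t,(K+1)t]}Z>b,\ \ Z_{(K+1)t}<b+r\Big\},$$
$$E_2:=\Big\{-r/4<\inf_{[(K+1)t,(K+2)t]}Z<0,\ \ Z_{(K+2)t}>b+r\Big\}.$$

Suppose first that $(Z_{t+ts}-Z_t)/r$ is a Brownian motion of variance $A$. By the reflection principle, the probability that $E_1$ occurs with endpoint in $(b+r/2,b+r)$ is at least $cK^{-3/2}$. From any such endpoint, $E_2$ has probability at least $c$. Both bounds are uniform on the compact set above.

Along any sequence of processes in Case 2 with $\varepsilon_0\to0$, the rescaled process converges in law to this Brownian motion. The events are defined by strict inequalities. By the portmanteau theorem and compactness, we can therefore choose $\varepsilon_0(K)$ so that
$$P(E_1\cap E_2\mid\mathcal F_t)\ge c_3K^{-3/2},\tag{13}$$
where $c_3$ is absolute.

Let $E_3$ be the event that $X[(K+1)t,(K+2)t]$ meets $Q:=X[-t,0]$. Given $\mathcal F_t$, write $x_1$ for the first coordinate of $x$, and put
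$$f(x):=1_{\{x_1<b+r\}}P(x+X'[0,t]\text{ meets }Q).$$
Lemma 13 gives $\int f\le L/J(t)$. Let $v=Kt/3$, and let $U$ be the transition operator over time $v$ of $X$ killed on leaving $\{x_1>b\}$. By time reversal, $U$ is symmetric with respect to Lebesgue measure. Hence
$$P(E_1\cap E_3\mid\mathcal F_t)\le U^3f(X_t)\le U1(X_t)\,\|p_v\|_\infty\int Uf=U1(X_t)\,\|p_v\|_\infty\int f\,U1 .$$
By (3), $U1\le CK^{-1/2}$ at every point within distance $\ell r$ of the barrier. By (1), $\|p_v\|_\infty\le18J(Kt)$. Thus (7) gives
$$P(E_1\cap E_3\mid\mathcal F_t)\le\frac CK\,\frac{J(Kt)}{J(t)}\le C\eta K^{-3/2}.$$
Fix the absolute constant $\eta$ so that $C\eta\le c_3/2$. By (13), the event $E_1\cap E_2\setminus E_3$ then has conditional probability at least $c_3K^{-3/2}/2$. On this event the new future avoids the old past and stays above $-r/4$.

Require also that $Z_{-s}-Z_{-t}\le r/2$ for $s\in[t,(K+2)t]$. This is an independent event of probability at least $cK^{-1/2}$. It keeps the new past below $b_t^--r/2$, and so away from the whole future. The path is then separated at $(K+2)t$ with margin $r/4$, and $Z$ has taken a negative value. Hence $t$ is a crossing scale. ∎

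**Proof of Proposition 7.** The bound $c_0t/T$ follows from Proposition 5.

Let $\tau$ be one of the $q$ scales. By Lemma 12, the probability that $a_u^\pm>\Lambda(T/u)^{3/4}$ for some dyadic $u\in(\tau,K_1\tau]$ is at most $C(K_1/K_2)^{3/4}$. This event is independent of $\mathcal F_\tau$. Choose $K_2\ge2K_1$ so that the bound is at most $c_1/2$.

Let $E_\tau$ be the event that all of the following hold:

- $N_\tau$ occurs and $Z>0$ on $[t,\tau]$;
- $Z$ takes a negative value in $[\tau,K_1\tau]$, and the path is separated at $K_1\tau$ and $T$-tame up to $K_1\tau$;
- $N_T$ occurs.

Apply Proposition 5, then the definition of a crossing scale, and then Proposition 5 again. On $N_t$ this gives
$$P(E_\tau\mid\mathcal F_t)\ge c_0\frac t\tau\cdot\frac{c_1}2\cdot c_0\frac{K_1\tau}T\ge\frac{c_0^2c_1}2\,\frac tT .$$
If $\tau'\ge K_1\tau$, then $E_{\tau'}$ requires $Z>0$ on $[\tau,K_1\tau]$. The $q$ events are therefore disjoint, and we may take $c_2=c_0c_1/2$. ∎

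**Proof of Theorem 8.** In this proof $C$ may depend on $\gamma$ and $a$.

*Step 1: counting crossing scales.* Choose a dyadic $K\ge2$ with $K^{-\gamma/2}\le\eta$. The ratio $J(t)/J(Kt)$ is always at most $K^2$, and it is at most $K^{(1+\gamma)/2}$ when (7) fails. Suppose that (7) holds for exactly $n'$ of the values $t=K^{-1},\dots,K^{-n}$. Then
$$aK^{n(1/2+\gamma)}\le J(K^{-n})/J(1)\le K^{n(1+\gamma)/2+2n'},$$
so $n'\ge\gamma n/4-C$.

Apply Proposition 6, and put $K_1=8K$. Select crossing scales greedily downwards from 1, keeping consecutive ratios at least $K_1$. The selected set has at least $\kappa j-C$ elements in $[2^{-j},1]$ for every $j$, where $\kappa>0$ depends only on $\gamma$.

Let $M=2^m$, where $m\ge2$ will be large and will depend only on $\gamma$. Put $t_k=M^{-k}$. Let $q_k\le m$ be the number of selected scales in $[2t_{k+1},t_k/K_2]$. For large $m$,
$$\sum_{k<n}q_k\ge n(\kappa m-\log_2K_2)-C\ge n\kappa m/2-C.$$
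Hence $q_k\ge\kappa m/4$ for at least $n\kappa/4-C$ of the indices $k<n$.

Put $\pi_k:=c_0\max\{1,c_2q_k\}/M$. Fix $m$ so large that $c_0(c_2\kappa m/4)^{\kappa/4}\ge2$. Then
$$\prod_{k<n}\pi_k^{-1}\le C(M/2)^n=Ct_n^{-(1-1/m)}\qquad\text{for all }n.\tag{14}$$

*Step 2: a two-point estimate.* Take $\delta=t_n$. With the convention $0/0=0$, define
$$Y_n:=\frac{1_{N_{t_n}}}{P(N_{t_n})},\qquad Y_k:=\frac{1_{N_{t_k}}}{P(N_{t_k}\mid\mathcal F_{t_{k+1}})}\quad(0\le k<n),\qquad W_n:=\prod_{k=0}^nY_k .$$
By Proposition 7, $Y_k\le1/\pi_k$ on $N_{t_{k+1}}$. Also $E\prod_{j\ge k}Y_j=1$ for every $k$. Write $Y_k(s)$ and $W_n(s)$ for the same functionals of the shifted process $X_{s+\cdot}-X_s$. We claim that
$$E[W_n(s)W_n(s')]\le C|s-s'|^{-(1-1/m)},\qquad s,s'\in[0,1].\tag{15}$$

If $|s-s'|\le2t_n$, this follows from (14), because $W_n\le32\prod_{k<n}\pi_k^{-1}$ and $EW_n=1$.

Otherwise, choose $k<n$ with $2t_{k+1}<|s-s'|\le2t_k$. Omit any factor with a negative index below. Where the product in (15) is non-zero,
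$$\prod_{j\le k}Y_j(s')\le\prod_{j\le k}\pi_j^{-1},\qquad Y_k(s)Y_{k-1}(s)\le(M/c_0)^2 .$$
The factors with $j>k$, at both $s$ and $s'$, are determined by the increments in $[s-t_{k-1},s+t_{k-1}]$. Given those increments, $\prod_{j\le k-2}Y_j(s)$ has conditional mean at most 1. Finally, $\prod_{j>k}Y_j(s)$ and $\prod_{j>k}Y_j(s')$ depend on disjoint time intervals, and each has mean 1. Together with (14), this proves (15).

*Step 3: the limit measure.* We finish with the energy method, as in [11]. Let $\nu_n(ds)=W_n(s)\,ds$ on $[0,1]$, and let $D=1/(2m)$. Then $E\nu_n([0,1])=1$, and (15) gives
$$E\,\nu_n([0,1])^2\le E\iint|s-s'|^{-D}\nu_n(ds)\nu_n(ds')\le C .$$
By the Paley–Zygmund and Markov inequalities, with probability at least $c(\gamma,a)$ the measure $\nu_n$ has mass at least $1/2$ and $D$-energy at most a fixed constant. With at least the same probability, this happens for infinitely many $n$. A subsequence then converges weakly to a non-zero measure $\nu$ of finite $D$-energy.

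If $X_u=X_{u'}$ with $0\le u<u'\le1$, then $W_n$ vanishes on $[u+t_n,u'-t_n]$. Hence $\nu((u,u'))=0$. So $\nu$ is carried by $\mathcal C$, and Frostman's theorem gives $\dim\mathcal C\ge D$. ∎

**Proof of Proposition 9.** It suffices to show that every subsequence has a further subsequence with the stated limit. By (8) and flatness, $J_n(4^k)\to2^{-k}$ for every $k\in\mathbb Z$. If $\psi_n>\lambda$, then $(1+\psi_n)^{-2}\le4\lambda^{-2}(1+\psi_n/\lambda)^{-2}$. Hence
$$\limsup_n\int_{\{\psi_n>4^k\}}(1+\psi_n)^{-2}\,\bar d\xi\le4\cdot8^{-k}.\tag{16}$$

Let $B_n(\lambda)=\{\psi_n\le\lambda\}$ and $V_n(\lambda)=|B_n(\lambda)|$. The set $B_n(\lambda)$ is symmetric, and it is compact by the Riemann–Lebesgue lemma. Subadditivity of $\sqrt{\psi_n}$ gives $B_n(\lambda)+B_n(\lambda)\subset B_n(4\lambda)$. In particular, $V_n(4\lambda)\ge2V_n(\lambda)$.

Since $V_n(\lambda)\le8\pi J_n(1/\lambda)$, Helly's theorem lets us assume that $V_n\to V$ almost everywhere, with $V$ non-decreasing. By Fubini's theorem,
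$$\int_0^\infty\frac{V_n(4\lambda)-2V_n(\lambda)}{(1+\lambda)^3}\,d\lambda=\pi\big(J_n(1/4)-2J_n(1)\big)\to0 .$$
So $V(4\lambda)=2V(\lambda)$ almost everywhere. By (16) and $J_n(1)=1$, the function $V$ is not identically zero. It is therefore positive everywhere.

For almost every $\lambda$, inequality (6) now gives $\operatorname{diam}B_n(\lambda)\to V(\lambda)$. Thus $B_n(\lambda)$ asymptotically fills $[-V(\lambda)/2,V(\lambda)/2]$. For large $n$ this has two consequences.

- If $|\xi|\le V(\lambda)/2$, the sets $B_n(\lambda)$ and $\xi-B_n(\lambda)$ must intersect. Hence $\psi_n(\xi)\le4\lambda$.
- If $|\xi|>V(\lambda)$, then $\psi_n(\xi)>\lambda$.

The first consequence, with $\lambda$ small, and subadditivity show that the functions $\sqrt{\psi_n}$ are equicontinuous. Along a subsequence, $\psi_n$ converges locally uniformly to a symmetric Lévy exponent $\psi_\infty$. The second consequence, with $\lambda$ large, and (16) show that $(1+\psi_n)^{-2}$ and $(1+\psi_n/4)^{-2}$ converge in $L^1$.

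It follows that $J_\infty(1)=1$ and $J_\infty(1/4)=2$. Equality in (8) forces
$$0=4\psi_\infty(\xi)-\psi_\infty(2\xi)=2\int(1-\cos\xi z)^2\,\Pi_\infty(dz)\qquad\text{for all }\xi .$$
Hence $\Pi_\infty=0$, and $J_\infty(1)=1$ gives $\psi_\infty(\xi)=\xi^2/16$. ∎

**Proof of Proposition 10.** We have $g(x+y)\le4g(x)+4g(y)$. By (2), $P(g(X_s)>\lambda s)\le4/\lambda$. Therefore
$$Ew_T(z')\le C'_\theta w_T(z)\tag{17}$$
with $C'_\theta$ depending only on $\theta$. Since $w_T\le w_t$, this proves statement (1). Note that
$$M^{-\theta}w_t(z)=M^{-\theta}+(g(z)/T)^\theta .$$
So (17) also proves statement (2) when $g(z)\ge T$, provided $C_\theta\ge2C'_\theta$.

Suppose that statement (2) fails for every $N$. The statement is invariant under scaling of time and space. We thus obtain processes $X^n$ as in Proposition 9, and points $z_n$ with $g_n(z_n)\le1$, for which it fails with $T=1$. Write $\Gamma_n$ and $w^n$ for the corresponding events and terminal weights.

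By Proposition 9, $X^n$ converges in law to a Brownian motion $B$ of variance $1/8$. Convergence of the characteristics gives $g_n(x)\to8x^2$ locally uniformly. We may assume that $z_n\to z$, with $8z^2\le1$ and, by symmetry, $z\ge0$. The weights $w^n$ are uniformly integrable, by (17) applied with a larger $\theta$.

Let $B'$ be an independent copy of $B$. Let $\Gamma$ be the event that $z+B[0,v]$ and $B'[0,v]$ have disjoint interiors. We claim that
$$\limsup_nE[w^n;\Gamma_n]\le E\big[1+(8(z+B_v-B'_v)^2)^\theta;\ \Gamma\big].\tag{18}$$

Fix $\epsilon\in(0,v)$. Apply Skorokhod's representation separately to three independent pieces: $X^n$ on $[0,\epsilon]$, its increments after $\epsilon$, and the copy $X'^n$. We may then assume almost sure uniform convergence, with the three sequences independent.

Put $\zeta_n=z_n+X^n_\epsilon$, so that $\zeta_n\to\zeta:=z+B_\epsilon$. By (1), $\zeta_n$ has a density bounded by $2\epsilon^{-2}$. Let $\mu_n$ be the image of Lebesgue measure on $[\epsilon,v]\times[0,v]$ under
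$$(s,u)\mapsto X'^n_u-(X^n_s-X^n_\epsilon),$$
and define $\mu$ in the same way from $B$ and $B'$. Since $\iint_{[0,1]^2}e^{-|s-s'|\psi}ds\,ds'\le3/(1+\psi)$,
$$E|\hat\mu_n(\xi)|^2\le9(1+\psi_n(\xi))^{-2}.$$
Also $\hat\mu_n\to\hat\mu$ pointwise and boundedly. By Proposition 9 and Plancherel's theorem, $\mu_n$ and $\mu$ have densities $k_n$ and $k$ with $E\|k_n-k\|_2^2\to0$.

The density $k$ is a convolution of two Brownian local times, so it is continuous. Since $\zeta_n$ is independent of $(k_n,k)$ and has a uniformly bounded density, $k_n(\zeta_n)\to k(\zeta)$ in probability.

Now $k_n$ vanishes almost everywhere outside the set of values that the above map takes at pairs of continuity times. Hence $k_n(\zeta_n)=0$ almost surely on $\Gamma_n$, and $P(\Gamma_n,\ k(\zeta)>0)\to0$. Each Brownian local time is positive on a dense open subset of the corresponding range. So $k(\zeta)>0$ whenever the interiors of $z+B[\epsilon,v]$ and $B'[0,v]$ meet. Using uniform integrability and then letting $\epsilon\downarrow0$ proves (18).

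Almost surely each Brownian range contains its starting point in its interior. Thus $\Gamma$ implies $\inf_{[0,v]}B\ge-z$ and $\sup_{[0,v]}B'\le z$. Since $v\in[1/2,1]$, the reflection principle gives
$$E\Big[1+B_v^2;\ \inf_{[0,v]}B\ge-z\Big]\le Cz .$$
The weight in (18) is at most $C(1+B_v^2)(1+B_v'^2)$. So the right side of (18) is at most $C_4(8z^2)\le C_4(8z^2)^\theta$, with $C_4$ absolute. The assumed failure makes the left side at least $C_\theta(M^{-\theta}+(8z^2)^\theta)$. This is a contradiction when $C_\theta\ge C_4$. ∎

**Proof of Theorem 2.** (1) Suppose first that $J=\infty$. Let $J_{(n)}=\int_{|\xi|\le n}(1+\psi)^{-2}\bar d\xi$, and apply Lemma 11 with
$$\hat f=1_{\{|\xi|\le n\}}(1+\psi)^{-2}/J_{(n)} .$$
Since $f(0)=1$, we get $E\,|X[0,1]+X'[0,1]|\le C/J_{(n)}\to0$.

For rationals $0<u<u'<1$, the set $(X_u-X[0,u])+(X[u',1]-X_{u'})$ is therefore Lebesgue null. It is independent of $X_u-X_{u'}$, which has a density. Hence $X[0,u]\cap X[u',1]=\emptyset$ almost surely, and every time is a cut time.

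Now let $J<\infty$. We may assume that $\gamma\le1$. Since $t^{1/2+\gamma}J(t)\to\infty$ as $t\downarrow0$, Theorem 8 applies with some $a>0$. This gives the first assertion.

There are also arbitrarily small dyadic $T$ at which $t^{1/2+\gamma}J(t)$ attains its minimum over dyadic $t\le T$. For such $T$, Theorem 8 applies to $(X_{Ts})$ with $a=1$. So each interval $I$ of length $T$ satisfies $P(\dim\mathcal C(I)\ge D)\ge c(\gamma,1)$. These events are independent for disjoint intervals. Letting $T\to0$ inside each rational interval gives the second assertion.

(2) We may assume that $D\le1$. Choose successively:

- $\theta=1-D/4$;
- a power $M\ge4$ of $4$ with $C_\theta\le M^{D/4}$;
- $N=N(\theta,M)$ from Proposition 10;
- $\gamma\in(0,1/2)$ with $4N^2\gamma\log M\le D/4$.

Suppose that $\iota<\frac12+\gamma$. Then $d=1$ and $J<\infty$. Put $t_k=M^{-k}$. By (1) and the definition of $\iota$, there are infinitely many $n$ with $\log H(4^{-N}t_n)\le\gamma n\log M$. We consider only these $n$.

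The increments $\log H(4^{-j-1})-\log H(4^{-j})$ are non-negative by (8). Each appears at most $2N$ times in the following sum, so
$$\sum_{k<n}\log\frac{H(4^{-N}t_k)}{H(4^Nt_k)}\le2N\log\frac{H(4^{-N}t_n)}{H(4^N)} .$$
A scale which is not $N$-flat contributes at least $1/(2N)$. Hence at most $nD/4+O(1)$ of $t_0,\dots,t_{n-1}$ are not $N$-flat.

Fix $k_0\ge1$ and $s\in[t_{k_0},1-t_{k_0}]$, and put $\Delta_k=X_{s+t_k}-X_{s-t_k}$. Suppose that $\mathcal C$ meets $(s-t_n,s+t_n)$. Then for each $k_0\le k<n$, the event $\Gamma(\Delta_{k+1},t_k-t_{k+1})$ occurs for the increments forwards from $s+t_{k+1}$ and backwards from $s-t_{k+1}$. The corresponding terminal point $z'$ is $\Delta_k$.

Apply Proposition 10 successively at these scales. Since $w\ge1$ and $Ew_{t_n}(\Delta_n)=O(1)$,
$$P\big(\mathcal C\text{ meets }(s-t_n,s+t_n)\big)=O\big(C_\theta^nM^{-\theta n(1-D/4)}\big)=O\big(t_n^{1-3D/4}\big),$$
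uniformly in $s$.

Cover $[t_{k_0},1-t_{k_0}]$ by $O(1/t_n)$ such intervals. The expected sum of the $D$th powers of the lengths of those meeting $\mathcal C$ is $O(t_n^{D/4})$. Fatou's lemma, followed by $k_0\to\infty$, gives $\dim\mathcal C\le D$ almost surely.

A linear time change preserves $\iota$, so the same bound holds for all rational intervals. Every interior cut time of an arbitrary interval is a cut time of a rational subinterval. This completes the proof. ∎

**Proof of Theorem 1.** If $\iota>1/2$, Theorem 2(1) gives statements (2) and (3). Otherwise $\iota=1/2$, and Theorem 2(2) applies for every $D>0$. ∎

**Proof of Corollary 3.** We always have $\iota\ge d/2$. Let $d=1$. A bound $\psi(\xi)\le|\xi|^\alpha$ for large $|\xi|$ gives $\iota\ge1/\alpha$. The reverse bound, with $\alpha>1/2$, gives $\iota\le1/\alpha$. In particular, the symmetric $\alpha$-stable process has $\iota=1/\alpha$ when $\alpha>1/2$. All the statements now follow from Theorems 1 and 2. ∎

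### 4.1 Examples

The first example shows that the criterion cannot be expressed through $\beta$. It also shows that cut times can have dimension zero for a process which does not hit points.

**Example 14.** Let $d=1$, $\alpha\in(0,1]$ and
$$\psi(\xi)=|\xi|^\alpha+\sum_{k\ge1}\frac{\sigma_k^2\xi^2}{1+r_k^2\xi^2}.$$
The $k$th summand is the exponent of a compound Poisson process with rate $\lambda_k=\sigma_k^2/r_k^2$. It lies between $\frac12\min\{\sigma_k^2\xi^2,\lambda_k\}$ and $\min\{\sigma_k^2\xi^2,\lambda_k\}$.

Starting from $\xi_0=1$, choose the parameters recursively.

- Set $\sigma_k=2^{-k}/\xi_{k-1}$ and $s_k=\sigma_k^k$.
- Choose $r_k\le s_k$. If $\alpha>1/2$, take it so small that $\int(\lambda_k/2+|\xi|^\alpha)^{-2}d\xi\le s_k^2$.
- Choose $\xi_k>2\xi_{k-1}$ with $\xi_k^\alpha\ge\lambda_1+\dots+\lambda_k$.

Then $\psi(1/r_k)\ge\frac12r_k^{-2+2/k}$, so $\beta=2$. Also $\psi(\xi)\le3\xi^\alpha$ on each $[\xi_k,2\xi_k]$. Hence $\int(1+\psi)^{-1}d\xi=\infty$, and points are polar.

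If $\alpha\le1/2$, the same bound gives $J=\infty$, so every time is a cut time. If $\alpha>1/2$, then
$$J(s_k)\le\int(1+s_k\sigma_k^2\xi^2/2)^{-2}d\xi+1\le Cs_k^{-1/2-1/k}.$$
So $\iota=1/2$, and the cut times have dimension zero.

The remaining examples concern the conclusion and the hypothesis of Theorem 1.

**Example 15.** Let $X$ be linear Brownian motion plus an independent compound Poisson process with jumps $\pm1$ of equal probability. Then $\iota=1/2$. With positive probability there is exactly one jump in $[0,1]$ and the Brownian part stays in $(-1/2,1/2)$. The jump time is then an interior cut time.

**Example 16.** Let $X=(B,Y)$, where $B$ is linear Brownian motion and $Y$ is an independent symmetric compound Poisson process. Then $J=\infty$. Between the jumps of $Y$ the process is a linear Brownian motion, so $\mathcal C$ is finite by [6]. The assumption that $X_t$ has a density therefore cannot be dropped.

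## References

[1] J. Bertoin, Increase of stable processes, *J. Theoret. Probab.* 7 (1994) 551–563.

[2] K. Bogdan, T. Grzywny, M. Ryznar, Barriers, exit time and survival probability for unimodal Lévy processes, *Probab. Theory Related Fields* 162 (2015) 155–198; arXiv:1307.0270.

[3] K. Burdzy, Cut points on Brownian paths, *Ann. Probab.* 17 (1989) 1012–1036.

[4] K. Burdzy, G. F. Lawler, Nonintersection exponents for Brownian paths. II. Estimates and applications to a random fractal, *Ann. Probab.* 18 (1990) 981–1009.

[5] R. A. Doney, Increase of Lévy processes, *Ann. Probab.* 24 (1996) 961–970.

[6] A. Dvoretzky, P. Erdős, S. Kakutani, Nonincrease everywhere of the Brownian motion process, *Proc. Fourth Berkeley Symp. Math. Statist. Probab.*, Vol. II (1961) 103–116.

[7] P. J. Fitzsimmons, T. S. Salisbury, Capacity and energy for multiparameter Markov processes, *Ann. Inst. H. Poincaré Probab. Statist.* 25 (1989) 325–350.

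[8] S. Fourati, Points de croissance des processus de Lévy et théorie générale des processus, *Probab. Theory Related Fields* 110 (1998) 13–49.

[9] D. Khoshnevisan, Y. Xiao, Y. Zhong, Measuring the range of an additive Lévy process, *Ann. Probab.* 31 (2003) 1097–1141.

[10] M. Kwaśnicki, J. Małecki, M. Ryznar, Suprema of Lévy processes, *Ann. Probab.* 41 (2013) 2047–2065.

[11] G. F. Lawler, Hausdorff dimension of cut points for Brownian motion, *Electron. J. Probab.* 1 (1996), paper no. 2.

[12] T. J. Lyons, W. A. Zheng, A crossing estimate for the canonical process on a Dirichlet space and a tightness result, *Astérisque* 157–158 (1988) 249–271.

[13] Y. Peres, Points of increase for random walks, *Israel J. Math.* 95 (1996) 341–347.

[14] I. Z. Ruzsa, Diameter of sets and measure of sumsets, *Monatsh. Math.* 112 (1991) 323–328.
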